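\documentclass[12pt,a4paper]{article}

\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand\heading[1]{\medskip\begin{center}\bfseries #1\end{center}}

\title{Zeroes and poles of Helson zeta functions\\ by Lagrange interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short elementary proof of the theorem of Bochkov and Romanov on Helson zeta functions with prescribed zeroes and poles. The proof covers the strip $1/2<\Re s<1$ without the Riemann Hypothesis, and the only result on the distribution of primes that it quotes is Chebyshev's estimate.
\end{abstract}

Let $\chi$ be a completely multiplicative function on $\mathbb N$ with values in the unit circle $\mathbb T$. Its Helson zeta function,
\[
\zeta_\chi(s)=\sum_{n=1}^\infty\chi(n)n^{-s}=\prod_p\frac1{1-\chi(p)p^{-s}},
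\]
is analytic and does not vanish for $\Re s>1$. Here and below $p$ denotes a prime.

If the values $\chi(p)$ are independent and uniformly distributed on $\mathbb T$, then almost surely both properties persist for $\Re s>1/2$ (Helson \cite{Hels}). A particular $\chi$ can behave very differently. Seip \cite[Theorem 1.4]{S} showed that the zeroes of a meromorphic continuation of $\zeta_\chi$ can be prescribed in the strip $1/2<\Re s\le 39/40$, and in $1/2<\Re s<1$ under the Riemann Hypothesis (RH). Bochkov and Romanov prescribed the poles as well. In the statements below a multiset is a set whose points carry positive integer multiplicities, and zeroes and poles are counted with their orders.

\begin{theorem}[{\cite[Theorem 2]{BR}}]\label{old}
Let $\alpha=21/40$, or assume RH and let $\alpha=1/2$. Suppose that $Z$ and $P$ are disjoint multisets in the strip $\alpha<\Re s<1$, all of whose accumulation points in $\mathbb C$ lie on the line $\Re s=\alpha$. Then for some completely multiplicative $\chi\colon\mathbb N\to\mathbb T$ the function $\zeta_\chi$ continues meromorphically to the halfplane $\Re s>\alpha$, where its zeroes are exactly $Z$ and its poles are exactly $P$.
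\end{theorem}

The proof in \cite{BR} depends on primes in short intervals, through the theorem of Baker, Harman and Pintz \cite{BHP} and its counterpart under RH. It also uses Hardy space theory and takes two steps from \cite{S}: a random choice of $\chi$ on part of the primes, and a dyadic decomposition of the strip. Bochkov \cite{B} later removed the random choice. Andersson \cite{A} removed RH and went beyond the line $\Re s=1/2$ to the whole plane. His tools are Hoheisel's theorem on primes in short intervals, Arakelyan's approximation theorem, and an induction controlling a growing number of iterated integrals of a remainder term.

We prove the following form of Theorem \ref{old} with none of these tools.

\begin{theorem}\label{main}
The assertion of Theorem \ref{old} holds unconditionally for every $\alpha\in[1/2,1)$.
\end{theorem}

This statement is contained in \cite[Theorem 5]{A}, and our contribution is the proof. Apart from elementary analysis, we need only Chebyshev's estimate \cite{Ch} for the prime counting function,
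\begin{equation}\label{cheb}
\pi(2X)-\pi(X)\gg X/\log X\qquad\text{for all large } X .
\end{equation}
As usual, $\gg$ denotes an inequality up to an absolute positive factor. The main observation is that $x^{-s}$ is an entire function of $\log x$. It can therefore be interpolated on the whole of $[X,2X]$ from its values at $o(\log X)$ primes, with an error smaller than any power of $X$. So we never need a prime close to a given $x$, and each interval $[X,2X]$ is treated independently of the others.

Several ingredients are borrowed. The comparison of $\zeta_\chi'/\zeta_\chi$ with a Mellin transform comes from \cite{S,BR}, and the rational functions in \eqref{block} from \cite{BR}. The idea of matching many moments with coefficients in the unit disc, and making them unimodular afterwards, is used in \cite{A} on short intervals. That paper also reports a 2010 sketch by F.~Nazarov of an entire zero-free $\zeta_\chi$, which we know only from this report, and suggests that its ideas could weaken the hypothesis on short intervals. Lemma \ref{round} is the familiar first order sigma-delta rounding (see \cite{DD}), and a related choice of $\chi$, one prime at a time, is made in \cite{B}. The use of a binomial coefficient in \eqref{binom} is the classical device of Chebyshev and Erd\H os.

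\heading{Logarithmic derivative and rounding}

Fix $\alpha$, $Z$ and $P$. Let $\Sigma$ be the set of points of $Z$ and $P$, and let $m(\rho)$ be the multiplicity of $\rho\in\Sigma$, taken with a minus sign if $\rho\in P$. Call a function analytic in $\Re s>1$ \emph{suitable} if it continues meromorphically to $\Re s>\alpha$ with a simple pole of residue $m(\rho)$ at each $\rho\in\Sigma$ and with no other poles. Adding a function analytic in $\Re s>1/2$ preserves this property.

To prove Theorem \ref{main} it is enough to make $f=\zeta_\chi'/\zeta_\chi$ suitable. Indeed, the residues are integers, so $\zeta_\chi(2)\exp\int_2^s f$ is then a single-valued, zero-free continuation of $\zeta_\chi$ to $\{\Re s>\alpha\}\setminus\Sigma$. Near $\rho\in\Sigma$ it equals $(s-\rho)^{m(\rho)}$ times a nonvanishing analytic function.

\begin{lemma}\label{round}
For any complex numbers $c_p$ with $|c_p|\le\log p$ there is a completely multiplicative $\chi\colon\mathbb N\to\mathbb T$ such that
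\[
\frac{\zeta_\chi'(s)}{\zeta_\chi(s)}-\sum_p c_pp^{-s}
\]
continues analytically from $\Re s>1$ to $\Re s>1/2$.
\end{lemma}

\begin{proof}
Put $a_p=-c_p/\log p$, so that $|a_p|\le1$. We choose the values $\chi(p)$ in increasing order of $p$, keeping the partial sums of $\sum_p(a_p-\chi(p))$ in the closed unit disc. If $D$ is the sum over the primes below $p$, then $z=D+a_p$ satisfies $|z|\le2$. Take $\chi(p)=z/|z|$, or $\chi(p)=1$ if $z=0$. The next partial sum has modulus $|z-\chi(p)|=\bigl||z|-1\bigr|\le1$.

By the Euler product, the function in the statement equals
\[
\sum_p(a_p-\chi(p))p^{-s}\log p-\sum_p\sum_{\nu\ge2}\chi(p)^\nu p^{-\nu s}\log p .
\]
Partial summation shows that the first series converges locally uniformly for $\Re s>0$. The second converges absolutely and locally uniformly for $\Re s>1/2$.
\end{proof}

Our task is now to find a suitable series $\sum_p c_pp^{-s}$ with $|c_p|\le\log p$.

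\heading{Mellin transform and interpolation}

The next lemma turns Mellin transforms into series of this kind.

\begin{lemma}\label{interp}
There is a function $w\colon[1,\infty)\to(0,1]$ satisfying
\begin{equation}\label{w}
\inf_{x\ge1}x^\varepsilon w(x)>0\qquad\text{for every }\varepsilon>0
\end{equation}
with the following property. For any continuous $q$ with $|q|\le w$ there are numbers $c_p$ with $|c_p|\le\log p$ such that
\begin{equation}\label{diff}
\int_1^\infty q(x)x^{-s}dx-\sum_p c_pp^{-s}
\end{equation}
continues from $\Re s>1$ to an entire function.
\end{lemma}

\begin{proof}
Let $X=2^n$, where $n\ge n_0$ and $n_0$ is a sufficiently large absolute constant. List the primes in $(X,2X]$ as $p_1<\dots<p_L$, and put
\[
k=\left\lfloor\frac n{\sqrt{\log n}}\right\rfloor,\qquad M=\left\lfloor\frac L{k+1}\right\rfloor .
\]
The degree $k$ is chosen so that $k\log\log n=o(n)$ while $n=o(\log k!)$. By \eqref{cheb} we have $M\gg X/(nk)$, and in particular $2eX/M\le n^2$. We shall interpolate on each of the $M$ disjoint sets
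\[
S_r=\{p_r,\,p_{r+M},\,\dots,\,p_{r+kM}\},\qquad 1\le r\le M,
\]
and average the results.

We first check that these sets are well spaced. Let $y=p_{i+M}-p_i$, so that $M\le y<X$. The primes $p_{i+1},\dots,p_{i+M}$ divide $(p_i+1)\cdots(p_i+y)$ but not $y!$. Since $y!\ge(y/e)^y$, it follows that
\begin{equation}\label{binom}
X^M\le\binom{p_i+y}{y}\le\Bigl(\frac{2eX}{y}\Bigr)^y\le n^{2y}.
\end{equation}
Taking logarithms gives $y\gg Mn/\log n\gg X/(k\log n)$. Hence, for an absolute constant $C\ge1$,
\[
\log p_{i+M}-\log p_i\ge\frac y{2X}\ge\frac1{Ck\log n}.
\]

For $p\in S_r$ consider the Lagrange basis polynomial in the variable $\log x$,
\[
\ell_p(x)=\prod_{p'\in S_r\setminus\{p\}}\frac{\log x-\log p'}{\log p-\log p'},\qquad X\le x\le2X .
\]
Each numerator has modulus less than $1$. If $p=p_{r+jM}$, then the spacing just proved and the inequalities $j!\,(k-j)!\ge 2^{-k}k!\ge(k/(2e))^k$ give
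\[
|\ell_p(x)|\le\frac{(Ck\log n)^k}{j!\,(k-j)!}\le(2eC\log n)^k=:B_n .
\]
Define $w=1/(n^2B_n)$ on $(X,2X]$, and $w=1$ on $[1,2^{n_0}]$. Then \eqref{w} holds, because $\log B_n=O(k\log\log n)=o(n)$.

Given $q$ with $|q|\le w$, set
\[
c_p=\frac1M\int_X^{2X}q(x)\ell_p(x)\,dx,\qquad p\in S_1\cup\dots\cup S_M .
\]
These numbers satisfy $|c_p|\le X/(Mn^2)\le1\le\log p$. We do this for every $n\ge n_0$ and put $c_p=0$ for all remaining primes. The contribution of $(X,2X]$ to \eqref{diff} is then the entire function
\[
E_n(s)=\frac1M\sum_{r=1}^M\int_X^{2X}q(x)\Bigl(x^{-s}-\sum_{p\in S_r}\ell_p(x)p^{-s}\Bigr)dx .
\]
The bracket is the error, at $u=\log x$, of the Lagrange interpolation of $e^{-su}$ at $k+1$ points of $[\log X,\log2X]$. This interval has length less than $1$, and for $|s|\le R$ the derivative of $e^{-su}$ of order $k+1$ in $u$ is bounded on it by $R^{k+1}(2X)^R$. The standard remainder formula, applied to the real and imaginary parts, and the bound $|q|\le1$ now give
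\[
|E_n(s)|\le X\cdot\frac{2R^{k+1}(2X)^R}{(k+1)!}\le\frac{e^{O_R(n)}}{k!},\qquad |s|\le R .
\]
As $n=o(\log k!)$, the series $\sum_{n\ge n_0}E_n$ converges uniformly on every disc, so its sum is entire. For $\Re s>1$ it differs from \eqref{diff} by the integral of $q(x)x^{-s}$ over $[1,2^{n_0}]$, which is entire as well.
\end{proof}

\heading{Construction of $q$}

We still need a function $q$ with $|q|\le w$ whose Mellin transform is suitable. It will be a sum of tails of the exponential series. For $\rho\in\Sigma$ and $N\in\mathbb N$ let
\[
q_{\rho,N}(x)=x^{\rho-2}\sum_{j\ge N}\frac{(\log x)^j}{j!},\qquad x\ge1 .
\]
Put $\varepsilon=(1-\Re\rho)/2>0$. Multiplying the $j$-th term by $(1+\varepsilon)^{j-N}\ge1$ and completing the series, we obtain
\begin{equation}\label{tail}
|q_{\rho,N}(x)|\le x^{-1-2\varepsilon}(1+\varepsilon)^{-N}x^{1+\varepsilon}=(1+\varepsilon)^{-N}x^{-\varepsilon}.
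\end{equation}
The same bound holds for the sum of the moduli of the terms, so for $\Re s>1$ we may integrate term by term:
\begin{equation}\label{block}
\int_1^\infty q_{\rho,N}(x)x^{-s}dx=\sum_{j\ge N}\frac1{(s-\rho+1)^{j+1}}=\frac1{(s-\rho)(s-\rho+1)^N}.
\end{equation}
Denote this rational function by $g_{\rho,N}$. Its only pole in $\Re s>0$ is a simple one at $\rho$, with residue $1$.

\begin{lemma}\label{poles}
If $w\colon[1,\infty)\to(0,1]$ satisfies \eqref{w}, then there is a continuous $q$ with $|q|\le w$ such that $\int_1^\infty q(x)x^{-s}dx$ is suitable.
\end{lemma}

\begin{proof}
List the distinct points of $\Sigma$ as $\rho_1,\rho_2,\dots$ (the list may be finite or empty), and consider the discs
\[
D_i=\{s\colon|s-\rho_i+1|<1+1/i\}.
\]
Outside $D_i$ we have $|s-\rho_i|\ge1/i$, and hence $|g_{\rho_i,N}(s)|\le i(1+1/i)^{-N}$. In view of this, \eqref{tail} and \eqref{w}, we can take $N_i$ so large that the functions $q_i=m(\rho_i)q_{\rho_i,N_i}$ and $g_i=m(\rho_i)g_{\rho_i,N_i}$ satisfy
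\[
|q_i|\le2^{-i}w\ \text{ on }[1,\infty),\qquad |g_i|\le2^{-i}\ \text{ outside }D_i .
\]
Then $q=\sum_iq_i$ is continuous, $|q|\le w$, and by \eqref{block}
\[
\int_1^\infty q(x)x^{-s}dx=\sum_ig_i(s),\qquad\Re s>1 .
\]

A compact set $K$ in the halfplane $\Re s>\alpha$ meets only finitely many of the discs. Indeed, $s\in D_i$ implies $|\rho_i-s|<3$ and $\Re\rho_i>\Re s-1/i$. If $K$ met infinitely many discs, $\Sigma$ would therefore have an accumulation point with real part at least $\min_K\Re s>\alpha$, contrary to the hypothesis. So, after finitely many terms are omitted, $\sum_ig_i$ converges uniformly on $K$. Its sum is thus meromorphic in $\Re s>\alpha$, with a simple pole of residue $m(\rho_i)$ at each $\rho_i$ and no other poles.
\end{proof}

To finish, take $w$ from Lemma \ref{interp} and then $q$ from Lemma \ref{poles}. Lemma \ref{interp} provides a suitable series $\sum_pc_pp^{-s}$ with $|c_p|\le\log p$, and Lemma \ref{round} provides a $\chi$ for which $\zeta_\chi'/\zeta_\chi$ is suitable. This proves Theorem \ref{main}. The cases $\alpha=21/40$ and $\alpha=1/2$ give Theorem \ref{old}.

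\end{document}
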